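\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Dest}{\mathrm{Dest}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{A Short Proof of Strategy Improvement for\\
Concurrent Reachability and Safety Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a concurrent game, two players repeatedly choose moves at the same time, and
each pair of moves sends a token to a random vertex of a finite graph.
Chatterjee, de Alfaro, and Henzinger gave strategy-improvement algorithms for
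reaching a set of vertices and for avoiding one. Their main theorem says that the
safety algorithm produces memoryless strategies whose guarantees increase to the
value of the game, and that it stops only at an optimal strategy. We give a short,
self-contained proof of this theorem for the same algorithm. Optimality follows by
looking at the states where two valuations differ most. Convergence follows by
replacing the value $v$ with $(1-\eps)v+\eps v^2$, which gains a variance term that
pays for rounding an optimal strategy. The proof also bounds the error in round $k$
by $O(1/k)$, with a constant depending on the game. The first of the two arguments
proves convergence of the reachability algorithm as well.
\end{abstract}

\section{Introduction}

A stochastic game on a graph has a \emph{reachability} objective if a player wants
to visit a given set of states, and a \emph{safety} objective if the player wants
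to avoid it forever. In \emph{turn-based} games the players move one at a time.
Finitely many strategies then suffice, and repeatedly improving one of them solves
the game~\cite{Con93}. In \emph{concurrent} games the players move together and
must randomize. The value may be irrational, and the reachability player may have
no optimal strategy~\cite{Eve57,dAM04}. Value iteration approaches the safety value
from above~\cite{dAM04}, so to certify an approximation one also needs lower bounds.

Chatterjee, de Alfaro, and Henzinger~\cite[Theorem~8]{CdAH12} obtained such bounds
by strategy improvement. In round $k$, their algorithm improves a strategy for as
long as possible within the \emph{$k$-uniform} strategies, whose probabilities have
denominators at most $k$. This restriction repairs the algorithm of~\cite{CdAH09},
which can converge to less than the value. The journal version~\cite{CdAH13} treats
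safety only for turn-based games, and the proof in~\cite{CdAH12} is the only one we
know for the concurrent theorem. It uses linear programs for Markov decision
processes, pure optimal strategies in these processes and in turn-based games, and
a case analysis of recurrent classes. For convergence it quotes Solan's
perturbation theorem~\cite{Sol03}, together with the limit theory of discounted
games~\cite{MN81}. Other ways to approximate the value have since been found: a
value iteration with a stopping criterion~\cite{GKW25} and a polynomial-time
algorithm~\cite{ACIT26}. These results concern different algorithms.

\head{Our results for concurrent reachability games.}
We reprove that the reachability algorithm of~\cite{CdAH12} converges, and hence
that memoryless $\eps$-optimal strategies exist (Theorem~\ref{thm:reach}). The
argument needs neither proper strategies nor end components. For other proofs of
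the existence statement see~\cite{Eve57,KMST24}, and for strategy improvement in a
larger class of games see~\cite{EY06}.

\head{Our results for concurrent safety games.}
We prove the main theorem of~\cite{CdAH12} in full (Theorem~\ref{thm:main}). Call a
vector a \emph{certificate} for a strategy if it vanishes on the unsafe states and
its expectation cannot decrease under that strategy. A certificate is a lower bound
on what the strategy guarantees. The proof has three steps.
\begin{enumerate}
\item Every improvement is strict, because a certificate can be raised slightly
(Lemma~\ref{lem:improve}).
\item If some strategy beats the current one, then the states where it wins by the
most allow an improvement (Lemma~\ref{lem:stable}).
\item After a small quadratic change, a certificate remains valid when the strategy
is rounded (Lemma~\ref{lem:round}).
\end{enumerate}
None of the tools of the original proof listed above is used. The only theorem we
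import is the minimax theorem for matrices, and only for the final corollary on
two-sided approximation. We do not revisit the bounds in~\cite{CdAH12} on the number
of iterations.

\head{What is borrowed and what is added.}
The algorithms and their qualitative guarantees are due to~\cite{CdAH12}, and
Lemma~\ref{lem:basic} is classical. Our two main arguments also have precedents.
\begin{enumerate}
\item \emph{Testing a fixpoint.} Adj\'e, Gaubert, and Goubault~\cite{AGG08} and
Baldan, Eggert, K\"onig, and Padoan~\cite{BEKP21,BEKP22} give local tests for a
fixpoint of a nonexpansive map to be extremal, and use them in strategy iteration.
Lemmas~\ref{lem:improve} and~\ref{lem:stable} follow this pattern. Here the general
theory reduces to one inequality about averages, which treats restricted and
unrestricted strategies at once.
\item \emph{Convex changes of the value.} The closest work is by Asadi and
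Chatterjee~\cite[Lemma~6.10]{AC26} and by Asadi, Chatterjee, Ibsen-Jensen, and
Totzke~\cite[Section~4]{ACIT26}. To obtain bounds with short descriptions, they sort
the values and rescale the gaps between them with increasing slopes. Such changes of
the unknown are also a familiar way to make subsolutions of elliptic equations
strict; see, e.g.,~\cite{BB01}. We use a single quadratic, for which the gain is
exactly a multiple of the variance. This avoids the sorting and the gap-by-gap
estimates, and it also avoids the Freidlin--Wentzell formula behind the perturbation
bounds of~\cite{Sol03,Cha11}. The price is a constant that depends on the game, which
is harmless for the theorem.
\end{enumerate}

\section{Definitions}

\noindent{\bf Notation.}
We write $\mathcal D(X)$ for the probability distributions on a finite set $X$, and
$[Z]$ for the indicator function of a set $Z$. Functions are compared and multiplied
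pointwise.

\begin{definition}[Concurrent games]
A game has a finite set $S$ of states and a finite set of $m$ moves. At a state $s$,
player $i\in\{1,2\}$ has a nonempty set $\Gamma_i(s)$ of available moves. If the
players choose $a\in\Gamma_1(s)$ and $b\in\Gamma_2(s)$, the next state has
distribution $\delta(s,a,b)\in\mathcal D(S)$. A state is \emph{absorbing} if no pair
of moves can leave it.
\end{definition}

\noindent{\bf Selectors and strategies.}
A \emph{strategy} assigns a distribution on the available moves to each finite
history of states. The players draw their moves independently, and $\Theta_n$ denotes
the state after $n$ steps. A \emph{selector} $\xi$ for player~1 fixes one
distribution $\xi(s)\in\mathcal D(\Gamma_1(s))$ for each state. We identify it with
the memoryless strategy that always uses these distributions.

\head{Destinations and the $\Pre$ operator.}
For $\mu\in\mathcal D(\Gamma_1(s))$, let
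$\delta(s,\mu,b)=\sum_a\mu(a)\,\delta(s,a,b)$, and let $\Dest(s,\mu,b)$ be its
support. In such expressions a selector $\xi$ stands for $\xi(s)$. For a
\emph{valuation} $x:S\to[0,1]$, put
\begin{align*}
\Pre_{\mu,b}(x)(s)&=\sum_{t\in S}\delta(s,\mu,b)(t)\,x(t),\\
\Pre_{\xi}(x)(s)&=\min_{b\in\Gamma_2(s)}\Pre_{\xi,b}(x)(s),\\
\Pre_1(x)(s)&=\max_{\mu\in\mathcal D(\Gamma_1(s))}\ \min_{b\in\Gamma_2(s)}
\Pre_{\mu,b}(x)(s).
\end{align*}
The operators $\Pre_\xi$ and $\Pre_1$ are monotone and continuous, and they leave $x$
unchanged at absorbing states.

\head{Reachability and safety objectives.}
Fix $T\subseteq S$ and $F=S\setminus T$. The event $\Reach(T)$ consists of the plays
that visit $T$, and $\Safe(F)$ is its complement. Neither depends on what happens
after a visit to $T$, so we take the states of $T$ to be absorbing. Then
$\Pr(\Theta_n\in T)$ increases to $\Pr(\Reach(T))$, and $\Pr(\Theta_n\in F)$ decreases
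to $\Pr(\Safe(F))$.

The \emph{guarantee} of a player-1 strategy from a state is the infimum, over all
player-2 strategies, of the probability of the objective. The \emph{value} is the
supremum of the guarantees. We write $V^\xi$ and $V$ for the guarantee of $\xi$ and
the value when player~1 has the objective $\Safe(F)$. We write $R^\xi$ and $R$ when
player~1 has the objective $\Reach(T)$. A strategy is \emph{$\eps$-optimal} if its
guarantee is within $\eps$ of the value at every state, and \emph{optimal} if this
holds with $\eps=0$.

\section{Certificates and a Maximum Principle}

\begin{definition}[Certificates]
A valuation $x$ is a \emph{certificate} for a selector $\xi$ if $x\le[F]$ and
$x\le\Pre_\xi(x)$.
\end{definition}

The following facts are standard~\cite{dAM04,KMST24}. We include the proof to keep
the paper self-contained.

\begin{lemma}\label{lem:basic}
The following assertions hold for every selector $\xi$.
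\begin{enumerate}
\item Every certificate for $\xi$ is at most $V^\xi$.
\item Iterating $\Pre_\xi$ from $[F]$ and from $[T]$ gives the limits $V^\xi$ and
$R^\xi$. Iterating $\Pre_1$ gives $V$ and $R$. Each limit is a fixpoint of its
operator. In particular, $V^\xi$ is a certificate for $\xi$.
\item Any selector $\xi^*$ with $\Pre_{\xi^*}(V)=\Pre_1(V)$ is optimal for safety.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is a certificate for $\xi$, then $\E\,x(\Theta_n)$ is nondecreasing under
$\xi$, whatever player~2 does. So from $s$ we have
$x(s)\le\E\,x(\Theta_n)\le\Pr(\Theta_n\in F)$ for all $n$, which proves part~1.

Let $f$ be $\Pre_\xi$ or $\Pre_1$, and let $Z$ be $F$ or $T$. Since $T$ is absorbing,
the sequence $f^n([Z])$ is monotone, so it converges to a fixpoint $y$ of $f$. By
backward induction, $f^n([Z])$ is the probability of $\Theta_n\in Z$ that player~1
can guarantee (using $\xi$, if $f=\Pre_\xi$).

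For $Z=F$, this shows that $y$ is an upper bound on $V^\xi$ or $V$, respectively.
Conversely, $y$ is a certificate for $\xi$, or respectively for any selector that
attains $\Pre_1(y)$. Part~1 gives equality, and also part~3.

For $Z=T$, it shows that $y$ is a lower bound on $R^\xi$ or $R$. Conversely, fix the
strategy of player~1. Whenever it prescribes $\mu$ at a state $t$, let player~2 choose
$b$ with $\Pre_{\mu,b}(y)(t)\le y(t)$. Then from $s$ we have
$\Pr(\Theta_n\in T)\le\E\,y(\Theta_n)\le y(s)$ for all $n$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $x,y$ be valuations, and let $D$ be the set of states where $x-y$ is largest. For
$s\in D$ and all $\mu,b$,
\[
\Pre_{\mu,b}(x)(s)-x(s)\ \le\ \Pre_{\mu,b}(y)(s)-y(s),
\]
with equality only if $\Dest(s,\mu,b)\subseteq D$.
\end{lemma}

\begin{proof}
An average of $x-y$ is at most its maximum, and equals the maximum only if all the
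weight is on $D$.
\end{proof}

\section{Strategy Improvement for Concurrent Reachability Games}

In this section player~1 wants to reach $T$. The safety theorem does not depend on
this section.

\subsection{The algorithm}

\begin{algo}[Reachability; Algorithm~1 of~\cite{CdAH12}]\label{alg:reach}
Start from any selector $\gamma_0$. Given $\gamma_i$, let $u_i=R^{\gamma_i}$ and
$I=\{s:\Pre_1(u_i)(s)>u_i(s)\}$. If $I=\emptyset$, stop. Otherwise obtain
$\gamma_{i+1}$ by replacing $\gamma_i(s)$, for each $s\in I$, with a distribution that
attains $\Pre_1(u_i)(s)$.
\end{algo}

In~\cite{CdAH12}, $\gamma_0$ is the uniform selector and the states with $R=0$ are
first made absorbing. The latter step changes no guarantee or value, since the
iterates from $[T]$ in Lemma~\ref{lem:basic} vanish at those states anyway. If an
algorithm in this paper stops, we extend its sequence of valuations by repeating the
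last one.

\subsection{Convergence}

\begin{lemma}\label{lem:reach}
For every $i$ we have $u_{i+1}\ge\Pre_1(u_i)\ge u_i$.
\end{lemma}

\begin{proof}
Write $\gamma,\gamma',u,u'$ for $\gamma_i,\gamma_{i+1},u_i,u_{i+1}$, with
$\gamma'=\gamma$ after a stop. Since $u=\Pre_\gamma(u)$, the update gives
$\Pre_{\gamma'}(u)=\Pre_1(u)\ge u$, with strict inequality exactly on $I$.

Suppose that $u-u'$ has a positive maximum, attained on the set $D$. Then $D$ avoids
$T$. For $s\in D$ choose $b$ with $\Pre_{\gamma',b}(u')(s)=u'(s)$. By
Lemma~\ref{lem:max},
\[
0\le\Pre_{\gamma',b}(u)(s)-u(s)\le\Pre_{\gamma',b}(u')(s)-u'(s)=0.
\]
Both inequalities are equalities. The first gives $s\notin I$, so
$\gamma'(s)=\gamma(s)$, and the second then gives $\Dest(s,\gamma,b)\subseteq D$. Thus
player~2 can keep the play in $D$ against $\gamma$. So $u=0$ on $D$, which contradicts
$u>u'$ there. Hence $u'\ge u$, and
$u'=\Pre_{\gamma'}(u')\ge\Pre_{\gamma'}(u)=\Pre_1(u)$.
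\end{proof}

\begin{theorem}[Strategy improvement for reachability]\label{thm:reach}
The valuations $u_i$ are nondecreasing and converge to $R$. Every update is strict on
$I$, and if Algorithm~\ref{alg:reach} stops, its selector is optimal. In particular,
memoryless $\eps$-optimal strategies exist for every $\eps>0$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:reach} gives monotonicity and strictness. With $u_0\ge[T]$, it also
gives $\Pre_1^i([T])\le u_i\le R$, and the left side tends to $R$. If the algorithm
stops, the sequence is constant from then on, so its last term is $R$.
\end{proof}

\section{Strategy Improvement for Concurrent Safety Games}

Now player~1 wants to stay in $F$. Let $W=\{s:V(s)=1\}\subseteq F$. The algorithm
of~\cite{CdAH12} works on the game in which the states of $W$ have been made
absorbing, and we adopt this convention. Thus $V^\xi=1$ on $W$ for every selector
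$\xi$.

The convention loses nothing. The selector $\xi^*$ of Lemma~\ref{lem:basic} never
leaves $W$, and $V$ remains a certificate for it in the modified game. Conversely, the
guarantee of a selector in the modified game is a certificate in the original game,
once that selector is replaced by $\xi^*$ on $W$.

\subsection{The algorithm}

\noindent{\bf Restricted selectors.}
Let $K$ assign to each state a nonempty compact set
$K(s)\subseteq\mathcal D(\Gamma_1(s))$. A \emph{$K$-selector} is a selector with
$\xi(s)\in K(s)$ for all $s$. We let $K_\infty(s)$ contain all distributions. We let
$K_k(s)$ contain the \emph{$k$-uniform} ones, whose probabilities are all multiples of
$1/\ell$ for some $\ell\le k$.\footnote{The definition in~\cite{CdAH12} can also be
read as allowing a separate denominator at most $k$ for each move. The proof below is
valid word for word under either reading.}

\head{Closed sets.}
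Fix a $K$-selector $\gamma$ and let $v=V^\gamma$. Call $\mu\in K(s)$ \emph{admissible}
at $s$ if $\Pre_{\mu,b}(v)(s)\ge v(s)$ for all $b\in\Gamma_2(s)$. Call $b$
\emph{tight} for $\mu$ if equality holds. For example, $\gamma(s)$ is admissible. A
set $D\subseteq F$ is \emph{closed} if every $s\in D$ has a \emph{witness}, that is,
an admissible $\mu$ such that
\[
\Dest(s,\mu,b)\subseteq D\qquad\text{for every $b$ that is tight for $\mu$.}
\]
Unions of closed sets are closed, so there is a largest closed set $A$. It contains
$W$.

\begin{algo}[One $K$-step, applied to $\gamma$]\label{alg:step}
Let $I$ be the set of states $s$ with
\[
\max_{\mu\in K(s)}\ \min_{b\in\Gamma_2(s)}\Pre_{\mu,b}(v)(s)>v(s),
\]
and let $U=A\setminus W$.
\begin{enumerate}
\item[(a)] If $I\neq\emptyset$, replace $\gamma(s)$ by a maximizing $\mu$ at each
$s\in I$.
\item[(b)] If $I=\emptyset$ and $U\ne\emptyset$, replace $\gamma(s)$ by a witness for
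$A$ at each $s\in U$.
\item[(c)] If $I=U=\emptyset$, declare $\gamma$ to be \emph{$K$-stable}.
\end{enumerate}
\end{algo}

\begin{algo}[Safety; Algorithm~4 of~\cite{CdAH12}]\label{alg:safe}
For $k=m,m+1,\ldots$, perform the following round. Start from the uniform selector,
and apply $K_k$-steps until a $K_k$-stable selector $\gamma_k$ is reached. Put
$v_k=V^{\gamma_k}$. If $\gamma_k$ is $K_\infty$-stable, stop and return it.
\end{algo}

Ties may be broken in any way.

\head{Agreement with the original description.}
Case~(b) is expressed in~\cite{CdAH12} through a turn-based game. When $I=\emptyset$,
the admissible distributions are the one-step optimal selectors of that paper, and the
tight moves are its counter-optimal actions. In the turn-based game, player~1
announces the support and the set of tight moves of an admissible $\mu$. Player~2
picks a tight $b$, and the next state is uniform on $\Dest(s,\mu,b)$.

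The states of $S$ from which player~1 stays safe almost surely in that game form
exactly $A$. Indeed, witnesses keep the play in $A$ forever. Conversely, an
almost-surely winning choice can lead only to almost-surely winning states, so these
states form a closed set, with the winning choices as witnesses. Hence iterating
$K_\infty$-steps and $K_k$-steps gives Algorithms~2 and~3 of~\cite{CdAH12},
respectively.\footnote{The printed Algorithm~4 of~\cite{CdAH12} applies its stopping
test to the valuation of the preceding round. This delays the stop by one round. The
selector it returns is still optimal, by parts~1 and~2 of Theorem~\ref{thm:main}.}

\subsection{Convergence}

We first show that a step makes progress.

\begin{lemma}[Improvement]\label{lem:improve}
If a $K$-step turns $\gamma$ into $\gamma'$, then $V^{\gamma'}\ge V^\gamma$. The
inequality is strict on $I$ in case~(a), and on $U$ in case~(b).
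\end{lemma}

\begin{proof}
Let $v=V^\gamma$ and $v'=V^{\gamma'}$. Each $\gamma'(s)$ is admissible, so $v$ is a
certificate for $\gamma'$, and $v'\ge v$. In case~(a) we get
$v'=\Pre_{\gamma'}(v')\ge\Pre_{\gamma'}(v)>v$ on $I$.

In case~(b), for $0<\eps\le1$ put
\[
x=v+\eps\,(1-v)\,[A].
\]
Then $v\le x\le[F]$. We check that $x(s)\le\Pre_{\gamma',b}(x)(s)$ for all $s$ and
$b$, provided $\eps$ is small.
\begin{itemize}
\item If $s\notin U$, then
$x(s)=v(s)\le\Pre_{\gamma',b}(v)(s)\le\Pre_{\gamma',b}(x)(s)$.
\item If $s\in U$ and $b$ is tight, then $s$ and its successors lie in $A$, where
$x=(1-\eps)v+\eps$. So equality holds.
\item If $s\in U$ and $b$ is not tight, the inequality is strict at $\eps=0$. So it
holds for small $\eps$.
\end{itemize}
There are finitely many pairs $(s,b)$, so some such $x$ is a certificate for
$\gamma'$. On $U$ we have $v\le V<1$, and therefore $v'\ge x>v$.
\end{proof}

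Next we show that a step is available whenever a better $K$-selector exists.

\begin{lemma}[Stable selectors are best]\label{lem:stable}
If $\gamma$ is $K$-stable, then $V^\xi\le V^\gamma$ for every $K$-selector $\xi$.
\end{lemma}

\begin{proof}
Let $x=V^\xi$ and $v=V^\gamma$. Suppose that $x-v$ has a positive maximum, attained on
the set $D$. Then $D\subseteq F\setminus W$, because $x=v$ on $T\cup W$. For $s\in D$
and every $b$, Lemma~\ref{lem:max} gives
\[
0\le\Pre_{\xi,b}(x)(s)-x(s)\le\Pre_{\xi,b}(v)(s)-v(s).
\]
So $\xi(s)$ is admissible. If $b$ is tight, the right side is $0$, so equality holds
and $\Dest(s,\xi,b)\subseteq D$. Thus $D$ is closed, and
$\emptyset\ne D\subseteq A\setminus W=U$. This contradicts stability.
\end{proof}

It remains to show that good $k$-uniform selectors exist. Rounding a selector can
break the inequalities that its guarantee satisfies with equality. We therefore bend
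the guarantee, which creates slack wherever rounding can do harm.

\begin{lemma}[Rounding]\label{lem:round}
For every selector $\xi$ there is a constant $C$ such that, for every $k\ge1$, some
$K_k$-selector $\xi'$ satisfies $V^{\xi'}\ge V^\xi-C/k$.
\end{lemma}

\begin{proof}
Let $v=V^\xi$. For a state $s$ and a move $b\in\Gamma_2(s)$, let $Y_{s,b}$ be the
random variable $v(t)$, where $t$ is drawn from $\delta(s,\xi,b)$. Then
$\E Y_{s,b}\ge v(s)$. Choose $c>0$ smaller than every nonzero variance among these
finitely many variables, and put $C=m/c$.

Obtain $\xi'$ by rounding each probability of $\xi$ down or up to a multiple of $1/k$,
keeping the sum at each state equal to~$1$. (Round all of them down, then switch to
rounding up one at a time.) Zero probabilities stay zero, so
$\Dest(s,\xi',b)\subseteq\Dest(s,\xi,b)$. Moreover,
$\Pre_{\xi',b}(x)(s)\ge\Pre_{\xi,b}(x)(s)-m/k$ for every valuation $x$.

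Let $\eps=C/k$. We may assume $\eps\le1$, since otherwise the claim is trivial. Put
\[
\varphi(r)=(1-\eps)\,r+\eps\,r^2,\qquad x=\varphi\circ v .
\]
On $[0,1]$ the function $\varphi$ is nonnegative and increasing, and
$r-\eps\le\varphi(r)\le r$. So $x$ is a valuation with $v-\eps\le x\le[F]$, and it
suffices to show that $x\le\Pre_{\xi'}(x)$. Fix $s$ and $b$, and write $Y=Y_{s,b}$.
\begin{itemize}
\item If $\Var Y=0$, then $v$ has a constant value $r\ge v(s)$ on $\Dest(s,\xi,b)$,
hence also on $\Dest(s,\xi',b)$. So $\Pre_{\xi',b}(x)(s)=\varphi(r)\ge x(s)$.
\item Otherwise $\eps\Var Y\ge\eps c=m/k$, and
\[
\Pre_{\xi',b}(x)(s)\ \ge\ \E\,\varphi(Y)-\frac mk
\ =\ \varphi(\E Y)+\eps\Var Y-\frac mk\ \ge\ \varphi(v(s))=x(s).\qedhere
\]
\end{itemize}
\end{proof}

We can now prove Theorem~8 of~\cite{CdAH12}, with a rate added in part~3.

\begin{theorem}[Monotonicity, optimality on termination, and convergence]
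\label{thm:main}
Every round of Algorithm~\ref{alg:safe} is finite, and the following assertions hold.
\begin{enumerate}
\item We have $v_k\le v_{k+1}\le V$ for all $k\ge m$.
\item The algorithm stops in a round $k$ if and only if $v_k=V$.
\item There is a constant $C$, depending only on the game, such that $v_k\ge V-C/k$
for all $k\ge m$. So for every $\eps>0$, the selectors are eventually $\eps$-optimal.
\item We have $\lim_{k\to\infty}v_k=V$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\ge m$ the uniform selector is a $K_k$-selector. There are finitely many
$K_k$-selectors, and by Lemma~\ref{lem:improve} none occurs twice in round $k$. So the
round ends. By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:best}
v_k\ge V^\xi\qquad\text{for every $K_k$-selector $\xi$.}
\end{equation}
Let $\xi^*$ be the optimal selector from Lemma~\ref{lem:basic}.
\begin{enumerate}
\item The selector $\gamma_k$ is also a $K_{k+1}$-selector, so \eqref{eq:best} gives
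$v_{k+1}\ge v_k$. No guarantee exceeds $V$.
\item If $\gamma_k$ is $K_\infty$-stable, then Lemma~\ref{lem:stable} gives
$v_k\ge V^{\xi^*}=V$. If it is not, then Lemma~\ref{lem:improve} gives a better
selector, so $v_k\ne V$.
\item Apply Lemma~\ref{lem:round} to $\xi^*$, and then \eqref{eq:best}.
\item This follows from parts~1 and~3.\qedhere
\end{enumerate}
\end{proof}

\noindent{\bf Other choices of $K$.}
With $K=K_\infty$, Lemmas~\ref{lem:improve} and~\ref{lem:stable} give monotonicity and
optimality on termination for the unrestricted algorithm (Theorems~6 and~7
of~\cite{CdAH12}). In a turn-based game, $\Pre_1$ is attained by a single move at each
state, so $\xi^*$ can be chosen pure. With $K=K_1$, the same two lemmas show that
improvement from a pure selector ends at an optimal one.

\subsection{Termination for approximation}

The constant $C$ is not known to the algorithm. As in~\cite[Theorem~9]{CdAH12}, a
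stopping rule comes from improving the strategies of both players.

\begin{corollary}[Two-sided approximation]
Let $v_k$ be the valuations of Algorithm~\ref{alg:safe}. Let $u_k$ be those of
Algorithm~\ref{alg:reach}, run for player~2 with target $T$. Then
$v_k\le V\le1-u_k$, and both bounds converge monotonically to $V$. Hence, for every
$\eps>0$, the test $u_k+v_k\ge1-\eps$ eventually succeeds at all states, and when it
does, both current selectors are $\eps$-optimal.
\end{corollary}

\begin{proof}
Define $\Pre_2$ like $\Pre_1$, with the players exchanged. Von Neumann's minimax
theorem states that $\max_\mu\min_\nu\mu^{\top}\!M\nu=\min_\nu\max_\mu\mu^{\top}\!M\nu$
for every real matrix $M$, where $\mu,\nu$ range over probability vectors. It gives
$\Pre_2(1-x)=1-\Pre_1(x)$ for every valuation $x$. Hence
$\Pre_2^n([T])=1-\Pre_1^n([F])$, and by Lemma~\ref{lem:basic} the reachability value of
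player~2 is $1-V$. Now apply Theorems~\ref{thm:reach} and~\ref{thm:main}.
\end{proof}

\end{document}
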